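\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Inference versus Malthusian limit]{Statistical inference versus Malthusian limit for branching processes and epidemic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We observe one trajectory of a supercritical Galton--Watson process with finitely many types, possibly through a few linear combinations of the counts only. The leading example is the daily number of reported cases at the start of an epidemic. To first order this trajectory is an exponential, which reveals the growth rate but not the reproduction number $R$. We determine what the fluctuations add. Under a moment condition and an aperiodicity condition, two models are either singular or equivalent on the tail $\sigma$-field. They are equivalent exactly when the normalized empirical variances of all the finite filters of the data have the same limits. This extends a theorem of Lockhart (1982) to several types, some of which may be hidden. We deduce that, outside an explicit exceptional set, the epidemic curve alone determines $R$ and the generation time distribution, even if the reporting rate and the offspring law are unknown. We estimate them with an error of order $(\log N)^{-1/2}$, where $N$ is the number of cases, and show that this order cannot in general be improved. We also find the limit law of the maximum likelihood estimator of White and Pagano, and exhibit two indistinguishable epidemics with $R=2$ and $R=5/2$.
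\end{abstract}

\subjclass[2020]{60J80, 62M05, 60G30, 92D30}
\keywords{Multitype branching processes, Partial observation, Identifiability, Equivalence of measures, Reproduction number.}

\maketitle

\section{Introduction and main results}

\subsection{Setting}
Let $\cL_1,\dots,\cL_d$ be probability laws on $\nn^d$, where $\nn=\{0,1,\dots\}$. Let $(Z_t)_{t\in\nn}$ be the associated Galton--Watson process: at each step, every individual of type $j$ is replaced, independently of the others, by a family with law $\cL_j$. The mean of $\cL_j$ is the $j$-th column of a matrix $M$, and its covariance matrix is $\Sigma_j$. Thus, given $Z_t=z$, the vector $Z_{t+1}$ has mean $Mz$ and covariance $\Sigma(z)=\sum_j z(j)\Sigma_j$. We only see
$$
Y_t=HZ_t,
$$
where $H$ is an $r\times d$ matrix with entries in $\nn$ such that $H\zz^d=\zz^r$. For instance, $Y_t$ may be the whole vector $Z_t$, some of its coordinates, or the total population size. A {\it model} is a choice of $d,\cL_1,\dots,\cL_d$ and $H$.

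Our main example is the beginning of an {\it epidemic}. A person infected on day $t$ infects $\xi_k$ others on day $t+k$, for $k=1,\dots,m$. Different persons use independent copies of $\xi=(\xi_1,\dots,\xi_m)$, whose coordinates may be dependent. Each infection is reported on the day it occurs with probability $p\in(0,1]$, independently of everything else, and $Y_t$ is the number of cases reported on day $t$. With $\mu_k=\E[\xi_k]$, the {\it reproduction number} is $R=\mu_1+\dots+\mu_m$, and $\mu/R$ is the {\it generation time distribution}.

This is a model in the above sense. For $0\le k<m$ and $\epsilon\in\{0,1\}$, an individual of type $(k,\epsilon)$ is an infection scheduled to occur in $k$ days, which is reported if $\epsilon=1$. If $k\geq1$, it is replaced by one individual of type $(k-1,\epsilon)$. If $k=0$, it is replaced by $\xi_l$ individuals of type $(l-1,\cdot)$ for each $l$, with independent Bernoulli$(p)$ marks. We observe the type $(0,1)$. The types $(k,0)$ are omitted when $p=1$.

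\subsection{Assumptions}
We say that a model satisfies $A$ if the three following conditions hold.
\begin{itemize}
\item Each $\cL_j$ has a finite moment of order $2+\delta$, for some $\delta\in(0,1]$.
\item $M$ has an algebraically simple eigenvalue $\rho>1$, larger than the modulus of any other eigenvalue, with an eigenvector $v$ whose entries are positive.
\item The differences $y-y'$, with $y$ and $y'$ in the support of the same $\cL_j$, generate the group $\zz^d$.
\end{itemize}
The second condition holds for any primitive supercritical $M$, and it also allows sterile types. We normalize $v$ so that the coordinates of $Hv$ add up to $1$, and call $u$ the left eigenvector for $\rho$ with $u\cdot v=1$. The third condition implies that
$$
Q=\Sigma(v)=\sum_{j=1}^d v(j)\Sigma_j
$$
is positive definite. The individual matrices $\Sigma_j$ may be singular or zero.

The martingale $\rho^{-t}u\cdot Z_t$ is nonnegative and bounded in $L^2$. Let $W$ be its limit. An initial state $z\in\nn^d$ is {\it viable} if $u\cdot z>0$, that is, if $\Pr_z(W>0)>0$. We then set $\Pr^*_z=\Pr_z(\,\cdot\mid W>0)$. When $M$ is primitive, $\{W>0\}$ is a.s. the event of survival \cite{ks1}.

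We say that an epidemic satisfies $B$ if $R>1$, if $\xi$ has a finite moment of order $2+\delta$, and if the differences of the points of its support generate $\zz^m$. Then all the $\mu_k$ are positive, $M$ is primitive and $A$ holds. The nonzero eigenvalues of $M$ are the roots of the Euler--Lotka polynomial
$$
a(x)=x^m-\sum_{k=1}^m\mu_kx^{m-k}.
$$
In the {\it Poisson case}, the $\xi_k$ are independent Poisson variables. In the {\it mixed Poisson case}, which is the usual description of superspreading, they are conditionally independent Poisson variables with means $I\mu_k$, where the infectiousness $I$ has mean $1$ and variance $\kappa$.

\subsection{References and fields of application}
With one type, it is known what a single trajectory reveals; see the book of Guttorp \cite{gu}. The offspring mean is the growth rate. The offspring variance was estimated by Heyde \cite{he} and Dion \cite{di}, by an average of normalized squared residuals. Lockhart \cite{lo} proved that nothing else can be estimated consistently, apart from the lattice which carries the offspring law. Braunsteins, Hautphenne and Kerlidis \cite{bhk} obtained results of this kind for controlled processes with one type.

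With several types, Kesten and Stigum \cite{ks2} discovered that the fluctuations depend on the position of the eigenvalues relative to the circle of radius $\sqrt\rho$. Asmussen and Keiding \cite{ak} studied the estimation of $\rho$ from the generation sizes. Maaouia and Touati \cite{mt} estimated $M$ and the $\Sigma_j$ using information on parentage, and also discussed least squares. For age-structured populations, Gaussian limits of the fluctuations were obtained by Janson \cite{ja} and by Iksanov, Kolesko and Meiners \cite{ikm}. Olay\'e et al. \cite{ol} used such fluctuations to fit parametric lifetime distributions of cells. These limit theorems do not say whether the Gaussian limit holds all the information in an infinite trajectory.

In epidemiology, the growth rate is converted into $R$ by means of the generation time distribution; see Wallinga and Lipsitch \cite{wl}. Standard methods therefore take this distribution as an input \cite{cffc,gtb}. White and Pagano \cite{wp} proposed to estimate it together with $R$, from the curve alone, by maximum likelihood in the Poisson case. The reliability of this procedure was questioned by Griffin et al. \cite{gggc}.

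\subsection{Goals and motivation}
We want to find the analogue of Lockhart's theorem for several types, some of which may be hidden, and in particular to decide whether an exponentially growing epidemic curve determines $R$. To our knowledge both questions are open. We also know of no proof that the estimator of \cite{wp} is consistent.

Our starting point is an idea of Delattre and Fournier \cite{df}. They considered Hawkes processes on a hidden random graph, whose mean field limit does not identify the density of the graph. They recovered this density from empirical variances of the fluctuations, without estimating the interaction kernel. In the supercritical case, they normalized by the observed activity, which removes the random amplitude of the growth. We apply the same idea to a growth curve, and we prove that such empirical variances then give {\it all} that can be estimated.

\subsection{Malthusian limit}
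Under $A$, we have $\rho^{-t}Y_t\to W\,Hv$ a.s. This limit gives $\rho$ and the direction $Hv$. For an epidemic, it provides the single equation $\sum_k\mu_k\rho^{-k}=1$, which is compatible with any value of $R$ in $(\rho,\rho^m)$. The first order approximation thus cannot identify $R$ when $m\geq 2$.

\subsection{Main result for branching processes}
A {\it filter} is a finite sequence $c=(c_0,\dots,c_k)$ of vectors of $\rr^r$. It acts on a sequence $y$ by $(cy)_s=\sum_jc_j\cdot y_{s+j}$. We introduce
\begin{equation}\label{sig}
\cV_t(c)=\frac1t\sum_{s=0}^{t-1}\frac{(cY)_s^2}{1+|Y_s|},
\qquad
\cV_\infty(c)=\sum_{l>-k}\rho^{-l}\,\psi_lQ\psi_l^T\in[0,\infty],
\end{equation}
where $|\cdot|$ is the $\ell^1$ norm and $\psi_l=\sum_{j:\,j+l\geq1}c_j^THM^{j+l-1}$. We call the map $c\mapsto\cV_\infty(c)$ the {\it signature} of the model. It is computed from $M$, $Q$ and $H$ only.

\begin{prop}\label{lln}
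Assume $A$. For every viable $z$ and every filter $c$, we have $\cV_t(c)\to\cV_\infty(c)$ as $t\to\infty$, $\Pr^*_z$-a.s.
\end{prop}

The {\it tail $\sigma$-field} is $\bigcap_T\sigma(Y_t,\,t\geq T)$.

\begin{thm}\label{mr}
Consider two models satisfying $A$, with the same $r$ but possibly different numbers of types. Start them from any viable states and condition each of them on $\{W>0\}$. If their signatures are equal, the two laws of $(Y_t)_{t\in\nn}$ are equivalent on the tail $\sigma$-field. Otherwise they are mutually singular on it.
\end{thm}

The restriction to the tail is needed, since the two laws of $Y_1$ may have disjoint supports. The signature is thus the largest parameter that can be estimated.

\begin{cor}\label{mc}
Let $\vartheta$ be a real parameter defined on a class of models satisfying $A$, with $r$ fixed. Suppose that some estimators $\hat\vartheta_t(Y_0,\dots,Y_t)$ converge to $\vartheta$ in $\Pr^*_z$-probability, for every model of the class and every viable $z$. Then $\vartheta$ is a function of the signature.
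\end{cor}

When all the types are seen, $M$ is identifiable, but the matrices $\Sigma_j$ are identifiable only through $Q$.

\begin{cor}\label{full}
Consider models satisfying $A$ with $H=I_d$.

(i) Two of them have the same signature if and only if they have the same $(M,Q)$.

(ii) Assume that no eigenvalue of $M$ has modulus $\sqrt\rho$ and that those of larger modulus are simple. If $\hat M_t$ minimizes $\sum_{s<t}\|Z_{s+1}-\hat M_tZ_s\|_2^2/(1+|Z_s|)$, then $\sqrt t\,(\hat M_t-M)$ is tight under $\Pr^*_z$, for every viable $z$.
\end{cor}

\subsection{Main result for epidemic curves}
We write $a=a_+a_-$, where $a_+$ and $a_-$ are monic, the roots of $a_+$ have modulus at least $\sqrt\rho$, and those of $a_-$ have modulus less than $\sqrt\rho$. We put
$$
S(x)=\sum_{k,l=1}^m\operatorname{Cov}(\xi_k,\xi_l)\,x^{-k}(x/\rho)^{l},
$$
and call the epidemic {\it generic} if $S$ does not vanish at any root of $a_-$. In the Poisson case, $S=1$ and the epidemic is always generic. In the mixed Poisson case, $S(x)=1+\kappa\sum_l\mu_l(x/\rho)^l$ at every root $x$ of $a$, so that for each $\mu$ at most $m-1$ values of $\kappa$ are excluded.

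We set $\bY_s=(Y_{s-1},\dots,Y_{s-m})^T$ and define $\hat\mu_t\in\rr^m$ by the linear system
\begin{equation}\label{iv}
\sum_{s=2m}^t\frac{Y_s-\hat\mu_t\cdot\bY_s}{1+|Y_s|}\,\bY_{s-m}=0,
\end{equation}
with $\hat\mu_t=0$ if the system is singular. It uses neither $p$ nor the law of $\xi$.

\begin{thm}\label{mr2}
(i) Consider two generic epidemics satisfying $B$, with possibly different $m$, $p$ and laws of $\xi$. If their vectors $\mu$ differ, then the laws of their curves, conditioned on survival, are mutually singular.

(ii) Consider a generic epidemic satisfying $B$, such that $a$ has no root of modulus $\sqrt\rho$. Then $\sqrt t\,(\hat\mu_t-\mu)$ is tight under $\Pr^*_z$, for every $z\neq0$.
\end{thm}

The total number $N$ of reported cases satisfies $\log N\sim t\log\rho$. Hence $R$ and the generation time distribution are estimated with an error of order $(\log N)^{-1/2}$. Genericity cannot be removed.

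\begin{rk}\label{ex}
Take $p=1$ and two mixed Poisson epidemics with gamma distributed infectiousness. The first has $m=2$, $\mu=(3/2,1)$ and $\kappa=16/5$. The second has $m=1$, $\mu=2$ and $\kappa=19/10$. They have the same signature, although $R=5/2$ for the first and $R=2$ for the second.
\end{rk}

\subsection{About optimality}
The logarithmic rate cannot be improved even in the Poisson case with $p=1$. Start such an epidemic from one case on day $0$, denote its law by $\Pr_\mu$, and put $Y_s=0$ for $s<0$. Given the past, $Y_s$ is Poisson with mean $\mu\cdot\bY_s$. The estimator $\hat R_t$ of \cite{wp} is the sum of the coordinates of a maximizer, over $[0,\infty)^m$, of
$$
L_t(\mu')=\sum_{s=1}^t\big[Y_s\log(\mu'\cdot\bY_s)-\mu'\cdot\bY_s\big].
$$

\begin{thm}\label{mr3}
Let $\mu\in(0,\infty)^m$ with $R>1$, and put $n=\deg a_-$.

(i) If $a$ has no root of modulus $\sqrt\rho$, then, conditionally on survival, $\sqrt t\,(\hat R_t-R)$ converges in law to $\cN(0,\sigma^2)$, where
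$$
\sigma^2=\frac\rho{\rho-1}\Big(\rho^{-n}a_+(1)^2a_-(\rho)^2-(R-1)^2\Big).
$$

(ii) If $n\geq1$, there are $\e>0$ and $\mu^t\to\mu$ such that, for any estimators $\tilde R_t(Y_0,\dots,Y_t)$,
$$
\liminf_{t\to\infty}\ \max_{\mu'\in\{\mu,\mu^t\}}{\Pr}_{\mu'}\Big(Y_t>0,\ \Big|\tilde R_t-\sum_k\mu'_k\Big|\geq\frac\e{\sqrt t}\Big)>0.
$$
\end{thm}

The moduli of the roots of $a$ have product $\mu_m$. So $n\geq1$ as soon as $\mu_m<\rho^{(m+1)/2}$, and in particular when $\mu_m\leq1$. If $a_+(x)=x-\rho$, then with $\bar k=\sum_kk\mu_k\rho^{-k}$,
$$
\sigma^2=\frac\rho{\rho-1}\Big((\rho-1)^2\rho^{m-1}\bar k^2-(R-1)^2\Big).
$$

\subsection{About the modeling}
Time is discrete, the number of types is finite, the parameters are constant, and susceptibles are not depleted. All the noise is demographic: a random day effect on transmission or reporting would hide the fluctuations that we use. Our aperiodicity condition removes Lockhart's lattice invariants, and it excludes epidemics for which some $\mu_k$ vanishes. The estimators require $m$ to be known, and we do not obtain rates when a root lies exactly on the circle $|x|=\sqrt\rho$. Theorems \ref{mr} and \ref{mr2}-(i) have neither of these two restrictions. Finally, Theorem \ref{mr3} shows that the curve is a poor substitute for direct data on generation times: to halve the error, the number of cases must be raised to the fourth power.

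\subsection{Notation}
We write $P(z,y)=\Pr_z(Z_1=y)$ and $\cF_t=\sigma(Z_0,\dots,Z_t)$. The density of $\cN(0,\Sigma)$ is $\gamma_\Sigma$, and $\un$ is a vector of ones. The letters $C$ and $c_0$ denote positive constants that may vary between occurrences. They depend on the model, and also on the path when a path is fixed, but not on time. We write $x_T\asymp y_T$ if $x_T/y_T$ stays between two positive constants for all large $T$.

\subsection{Plan of the paper}
Section \ref{heu} explains the results informally. In Section \ref{red} we replace the branching process by a mixture of Gaussian processes; this is the main step. Section \ref{gen} contains the proofs of Proposition \ref{lln}, of Theorem \ref{mr} and of its corollaries. Epidemics are treated in Section \ref{epi}.

\section{Heuristics}\label{heu}

Nothing in this section is used in the proofs.

\subsection{What the fluctuations reveal}
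For large $t$ we expect $Z_{t+1}\simeq MZ_t+\sqrt{W\rho^t}\,\eta_t$, with $\eta_t$ independent and $\cN(0,Q)$-distributed. The modes of $M$ with modulus above $\sqrt\rho$ outgrow the noise and form a smooth trend. Those with modulus below $\sqrt\rho$ are constantly excited by the noise, and form a stationary process once divided by $\sqrt{W\rho^t}$. A filter which kills the trend, followed by a division by $\sqrt{|Y_t|}$, thus gives one observation per day of a stationary Gaussian series. For an epidemic, the large roots of $a$ are read from the trend, and the small ones from the poles of the spectral density of this series, unless a zero of $S$ cancels them. There are only $t$ observations, whence the rate $t^{-1/2}$.

\subsection{Why they reveal nothing else}
The non-Gaussian corrections in generation $t$ are exponentially small, so the total information they carry is finite. With one type, it is enough to compare transition kernels by a local limit theorem. With hidden types, $Y$ is not Markov, and two models with the same signature may live on different spaces. The Gaussian approximation is not linear either, since the size of the noise involves $W$, which depends on the whole future noise. We therefore draw $W$ {\it first} and solve for the large modes backwards from infinity. This gives a mixture of exactly Gaussian processes, which is easily projected by $H$. The work is to show that this mixture has the right null sets.

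\section{Reduction to a Gaussian model}\label{red}

We assume $A$ in this section and in the next one.

\subsection{The Gaussian model}
Write $\rr^d=E_-\oplus E_0\oplus E_+$, where the three $M$-invariant subspaces correspond to the eigenvalues of modulus less than, equal to and greater than $\sqrt\rho$. Let $\Pi_-,\Pi_0,\Pi_+$ be the projectors and put $E=E_0\oplus E_+$. Note that $v\in E_+$ and that $u$ vanishes on $E_-\oplus E_0$.

Let $(\eta_s)_{s\in\zz}$ be i.i.d. with law $\cN(0,Q)$. Let $\zeta$ be independent of them, with a positive density on the half-space $\{x\in E: u\cdot x>0\}$, and put $w=u\cdot\zeta$. For $t\in\nn$, we define $X_t=M^t\zeta+\sqrt w\,G_t$, where
\begin{align*}
G_t={}&\sum_{s<t}\rho^{s/2}M^{t-1-s}\Pi_-\eta_s+\sum_{0\leq s<t}\rho^{s/2}M^{t-1-s}\Pi_0\eta_s\\
&-\sum_{s\geq t}\rho^{s/2}M^{t-1-s}\Pi_+\eta_s .
\end{align*}
The negative powers of $M$ are taken on $E_+$, and the two series converge geometrically. We have
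\begin{equation}\label{rec}
X_{t+1}=MX_t+\sqrt{w\rho^t}\,\eta_t,\qquad
\rho^{-t}u\cdot X_t=w-\sqrt w\sum_{s\geq t}\rho^{-1-s/2}u\cdot\eta_s.
\end{equation}

Since $H\zz^d=\zz^r$, there is a basis of the group $\zz^d$ in which $H$ is the projection on the first $r$ coordinates. For $x\in\rr^d$, let $[x]\in\zz^d$ be obtained by taking integer parts in this basis. Then $x-[x]$ is bounded, each cell $\{x:[x]=z\}$ has volume $1$, and $H[x]=\lfloor Hx\rfloor$ coordinatewise. We write $[X]=([X_t])_{t\in\nn}$.

\begin{prop}\label{gauss}
Let $z$ be viable.

(i) The law of $Z$ under $\Pr^*_z$ is absolutely continuous with respect to the law of $[X]$.

(ii) These two laws are equivalent on the tail $\sigma$-field of $(\zz^d)^\nn$.
\end{prop}

\subsection{Preliminary estimates}
We need a local limit theorem for sums of variables whose laws may be individually degenerate. The classical Fourier proof applies.

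\begin{lem}\label{llt}
For all real $N\geq1$ and all $z\in\nn^d$ with $Nv/2\leq z\leq2Nv$ coordinatewise,
$$
\sup_{y\in\zz^d}\big|P(z,y)-\gamma_{\Sigma(z)}(y-Mz)\big|\leq CN^{-(d+\delta)/2}.
$$
\end{lem}

\begin{proof}
Let $\phi_j$ be the characteristic function of $\cL_j$ after centering. Put $g_j(\theta)=\exp(-\theta^T\Sigma_j\theta/2)$ and $b_j=\max\{|\phi_j|,g_j\}\leq1$. The moment condition gives $|\phi_j(\theta)-g_j(\theta)|\leq C|\theta|^{2+\delta}$.

If $b_j(\theta)=1$, then $\theta\cdot(y-y')\in2\pi\zz$ for all $y,y'$ in the support of $\cL_j$. Hence $\prod_jb_j<1$ on $[-\pi,\pi]^d\setminus\{0\}$. Near $0$, we have $\prod_jb_j(\theta)=1-\frac12\theta^T(\sum_j\Sigma_j)\theta+o(|\theta|^2)$, and $\sum_j\Sigma_j$ is positive definite. Thus $\prod_jb_j(\theta)\leq e^{-c_0|\theta|^2}$ on $[-\pi,\pi]^d$. Replacing the factors one at a time, we get on this cube
$$
\Big|\prod_j\phi_j^{z(j)}-\prod_jg_j^{z(j)}\Big|\leq C|z|\,|\theta|^{2+\delta}\prod_jb_j^{z(j)-1}\leq CN|\theta|^{2+\delta}e^{-c_0N|\theta|^2}.
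$$
The integral of the right side is at most $CN^{-(d+\delta)/2}$. The integral of $\prod_jg_j^{z(j)}$ outside the cube is at most $Ce^{-c_0N}$. We conclude by Fourier inversion.
\end{proof}

We fix $\alpha\in(1/(2+\delta),1/2)$, and $\lambda\in(\sqrt\rho,\rho)$ such that $M^t=\rho^tvu^T+O(\lambda^t)$. For a path $\mathbf z=(z_t)_{t\in\nn}$ in $\zz^d$, we put $\Delta_t=z_{t+1}-Mz_t$. The path is {\it regular} if
$$
|\Delta_t|=O(t^\alpha\rho^{t/2})\quad\hbox{and}\quad w(\mathbf z):=\lim_{t\to\infty}\rho^{-t}u\cdot z_t>0.
$$
It is {\it admissible} if $z_t\in\nn^d$ and $P(z_t,z_{t+1})>0$ for all $t$. We call $\cA_z$ the set of regular admissible paths with $z_0=z$.

\begin{lem}\label{reg}
(i) A regular path satisfies $z_t=w(\mathbf z)\rho^tv+O(\lambda^t)$ and $\rho^{-t}u\cdot z_t=w(\mathbf z)+O(t\rho^{-t/2})$.

(ii) For viable $z$, we have $\Pr^*_z(Z\in\cA_z)=1$. Also, $[X]$ is a.s. regular, with $w([X])=w$.

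(iii) For each $\mathbf z\in\cA_z$, as $T\to\infty$,
$$
\prod_{t<T}P(z_t,z_{t+1})\asymp p_T(\mathbf z):=\prod_{t<T}\gamma_{w(\mathbf z)\rho^tQ}(\Delta_t).
$$
\end{lem}

\begin{proof}
Point (i) follows from $z_t=M^tz_0+\sum_{s<t}M^{t-1-s}\Delta_s$ and the expansion of $M^t$. Its first assertion only uses that $|\Delta_t|=O(t^2\rho^{t/2})$.

By the Marcinkiewicz--Zygmund inequality, $\E[|Z_{t+1}-MZ_t|^{2+\delta}\mid\cF_t]\leq C|Z_t|^{1+\delta/2}$. Since $\alpha(2+\delta)>1$, the Borel--Cantelli lemma gives $|Z_{t+1}-MZ_t|\leq t^\alpha|Z_t|^{1/2}$ for all large $t$, a.s. Since $\E|Z_t|\leq C\rho^t$, we also have $|Z_t|=O(t^2\rho^t)$ a.s. The first assertion of (i) then shows that $|Z_t|=O(\rho^t)$, so that $Z$ is regular on $\{W>0\}$. It is a.s. admissible. The claim on $[X]$ follows from \eqref{rec}, because $|\eta_t|=O(\log t)$ a.s.

For (iii), point (i) gives $\Sigma(z_t)=w(\mathbf z)\rho^t(Q+O((\lambda/\rho)^t))$. Together with the bound on $\Delta_t$, this yields
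$$
\frac{\gamma_{\Sigma(z_t)}(\Delta_t)}{\gamma_{w(\mathbf z)\rho^tQ}(\Delta_t)}=1+O\big(t(\lambda/\rho)^t\big),
\qquad
\gamma_{w(\mathbf z)\rho^tQ}(\Delta_t)\geq c_0\rho^{-td/2}e^{-Ct^{2\alpha}}.
$$
We apply Lemma \ref{llt} with $N=w(\mathbf z)\rho^t$, for $t$ large. The ratio of the $t$-th factors of the two products is $1+O(t(\lambda/\rho)^t+\rho^{-\delta t/2}e^{Ct^{2\alpha}})$. These errors are summable because $2\alpha<1$, and no factor vanishes.
\end{proof}

The next lemma shows that the supports of the $\cL_j$ put no constraint on the tail of a regular path.

\begin{lem}\label{steer}
Let $z$ be viable. Every regular path coincides, from some time on, with a path of $\cA_z$.
\end{lem}

\begin{proof}
{\it Step 1.} By Lemma \ref{llt}, there is $N_0$ such that $P(x,y)>0$ whenever $N\geq N_0$ and $x,y\in\zz^d$ satisfy $\|x-Nv\|_\infty\leq2$ and $\|y-\rho Nv\|_\infty\leq2$. We claim that the bound $2$ can be replaced by $N/(2N_0)$. Put $k=\lfloor N/N_0\rfloor$, so that $N/k\in[N_0,2N_0]$. Split $x$ into $k$ integer vectors $x^i$ with $\|x^i-x/k\|_\infty\leq1$, and split $y$ in the same way. Each pair $(x^i,y^i)$ satisfies the original conditions with $N/k$ in place of $N$. By the branching property, $P(x,y)\geq\prod_iP(x^i,y^i)>0$.

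{\it Step 2.} Let $\mathbf z$ be regular and choose $\mathbf z'\in\cA_z$, which is possible by Lemma \ref{reg}-(ii). Let $w_t$ be equal to $w(\mathbf z')$ for $t\leq T$, equal to $w(\mathbf z)$ for $t\geq2T$, and geometric in between. Consider the path which follows $\mathbf z'$ up to time $T$, equals $[w_t\rho^tv]$ for $T<t<2T$, and follows $\mathbf z$ afterwards. As $T\to\infty$, its positions at times $t$ and $t+1$ are $w_t\rho^t(v+o(1))$ and $w_t\rho^t(\rho v+o(1))$, uniformly in $t\geq T$. By Step 1 with $N=w_t\rho^t$, it is admissible for $T$ large.
\end{proof}

\subsection{Conclusion}
We use the following consequence of martingale convergence \cite[Section 4.3]{du}. Let $\nu_1,\nu_2$ be finite measures on the sequences of a countable set, and let $\mathbf z^T$ be the set of sequences which agree with $\mathbf z$ up to time $T$. Then $\nu_1$ and $\nu_2$ are equivalent on $\{\mathbf z:\nu_1(\mathbf z^T)\asymp\nu_2(\mathbf z^T)\}$.

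\begin{proof}[Proof of Proposition \ref{gauss}]
{\it Step 1.} Put $y=X_0-(u\cdot X_0)v$, which lies in $\ker u=E_-\oplus(E\cap\ker u)$. By \eqref{rec}, $X$ is a function of $(w,y,(\eta_s)_{s\geq0})$. Given $w$ and $(\eta_s)_{s\geq0}$, the vector $y$ has a positive density on $\ker u$. Indeed, its component in $E\cap\ker u$ is a translate of that of $\zeta$, and its component in $E_-$ is the independent nondegenerate Gaussian vector $\sqrt w\,\Pi_-G_0$.

We therefore do not change the null sets of the law of $X$ if we give $(w,y)$ the Lebesgue measure on $(0,\infty)\times\ker u$, independently of $(\eta_s)_{s\geq0}$. Let $\nu$ be the resulting measure for $[X]$, and let $\nu_L$ be the one obtained by restricting $w$ to $[1/L,L]$. By Lemma \ref{reg}-(ii), $\nu_L$ is the restriction of $\nu$ to $\{w(\mathbf z)\in[1/L,L]\}$.

{\it Step 2.} By \eqref{rec}, given $w$ and $y$, the variables $X_{t+1}-MX_t$ for $t<T$, and $w-\rho^{-T}u\cdot X_T$, are independent and centered Gaussian. The last one has variance $w\sigma_T^2$, where $\sigma_T^2$ is a positive constant times $\rho^{-T}$. The linear map from these variables and $y$ to $(X_0,\dots,X_T)$ has a Jacobian which depends neither on $T$ nor on $w$. Hence, up to a constant factor, $\nu_L(\mathbf z^T)$ equals
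\begin{equation}\label{dens}
\int_{\{[x_t]=z_t,\ t\leq T\}}\int_{1/L}^L\gamma_{w\sigma_T^2}(w-\rho^{-T}u\cdot x_T)\prod_{t<T}\gamma_{w\rho^tQ}(x_{t+1}-Mx_t)\,dw\,dx.
\end{equation}
With $T=0$, we see that $\nu_L$ is finite on $\{z_0=z\}$.

{\it Step 3.} We fix a regular path with $w(\mathbf z)\in(1/L,L)$ and show that $\nu_L(\mathbf z^T)\asymp p_T(\mathbf z)$. In the product in \eqref{dens}, replacing each $x_t$ by $z_t$ changes the logarithm by at most $C\sum_t\rho^{-t}(1+|\Delta_t|)\leq C$. Replacing next $w$ by $w(\mathbf z)$ changes it by at most
$$
C|w-w(\mathbf z)|\sum_{t<T}(1+\rho^{-t}|\Delta_t|^2)\leq CT^2|w-w(\mathbf z)|\leq C+CT^2|w-\bar w|,
$$
where $\bar w=\rho^{-T}u\cdot x_T=w(\mathbf z)+O(T\rho^{-T/2})$ by Lemma \ref{reg}-(i). The domain of $x$ has volume $1$. It thus suffices to bound from above and from below, uniformly in $x$, the integrals
$$
\int_{1/L}^L\gamma_{w\sigma_T^2}(w-\bar w)\,e^{\pm CT^2|w-\bar w|}\,dw.
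$$
Substitute $w=\bar w+\sigma_T\theta$. Since $T^2\sigma_T\to0$ and $\bar w\to w(\mathbf z)\in(1/L,L)$, these integrals tend to $1$ by dominated convergence.

{\it Step 4.} By Step 3 and Lemma \ref{reg}-(iii), the law of $Z$ under $\Pr_z$ and $\nu$ are equivalent on $\cA_z\cap\{1/L<w(\mathbf z)<L\}$ for every $L$. They are thus equivalent on $\cA_z$. With Lemma \ref{reg}-(ii), this gives, for every measurable set $D$ of paths,
\begin{equation}\label{equiv}
{\Pr}^*_z(Z\in D)=0\quad\Longleftrightarrow\quad\nu(D\cap\cA_z)=0.
\end{equation}
This proves (i).

{\it Step 5.} Let $\mathbf h=(h_t)$ be a finitely supported sequence in $\zz^d$. Adding $\mathbf h$ to $X$ leaves $w$ unchanged, translates $y$, and translates each $\eta_t$ by $(h_{t+1}-Mh_t)/\sqrt{w\rho^t}$, which vanishes for large $t$. So translation by $\mathbf h$ preserves the null sets of $\nu$.

Let now $D$ be a tail event with $\Pr^*_z(Z\in D)=0$. By \eqref{equiv}, the countable union $\bigcup_{\mathbf h}((D\cap\cA_z)+\mathbf h)$ is $\nu$-null. By Lemma \ref{steer}, it contains every regular path of $D$. Hence $\nu(D)=0$, which proves (ii).
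\end{proof}

\section{The general case}\label{gen}

\subsection{Explicit formulae}
The space of {\it trends} is
$$
\cT=\{(HM^tx)_{t\in\nn}:x\in E\}.
$$
It is a finite-dimensional space of sequences, stable under the shift.

\begin{lem}\label{filt}
A filter $c$ satisfies $\cV_\infty(c)<\infty$ if and only if $(c\tau)_0=0$ for all $\tau\in\cT$. In this case, $(cHX)_s=\sqrt w\,(cHG)_s$ and
$$
\rho^{-s/2}(cHG)_s=\sum_l\rho^{-l/2}\psi_l\eta_{s-l}.
$$
This is a stationary ergodic Gaussian sequence with variance $\cV_\infty(c)$, and the coefficients $\rho^{-l/2}\psi_l$ decay geometrically.
\end{lem}

\begin{proof}
We have $\psi_l=\psi_1M^{l-1}$ for $l\geq1$. If $\psi_1$ vanishes on $E$, then $\rho^{-l/2}\psi_l$ decays geometrically. If not, it does not tend to $0$, because the eigenvalues of $M/\sqrt\rho$ on $E$ have modulus at least $1$. Since $Q$ is positive definite, and since $(c\tau)_0=\psi_1x$ when $\tau_t=HM^tx$, the first claim follows.

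Next, \eqref{rec} gives $(cHX)_s=\psi_1X_s+\sum_{l\leq0}\sqrt{w\rho^{s-l}}\,\psi_l\eta_{s-l}$. If $\psi_1$ vanishes on $E$, then $\psi_1X_s=\sqrt w\,\psi_1\Pi_-G_s=\sum_{l\geq1}\sqrt{w\rho^{s-l}}\,\psi_l\eta_{s-l}$, and $c$ kills the trend $(HM^t\zeta)_t$.
\end{proof}

\subsection{Empirical variances}

\begin{proof}[Proof of Proposition \ref{lln}]
Assume first that $\cV_\infty(c)<\infty$. By Proposition \ref{gauss}-(i), we may replace $Y$ by $\lfloor HX\rfloor$. Then $(cY)_s=\sqrt w\,(cHG)_s+O(1)$ and $1+|Y_s|\sim w\rho^s$. Lemma \ref{filt} and the ergodic theorem give the result.

Assume now that $\cV_\infty(c)=\infty$. Let $V_J$ be the sum of the terms with $l\leq J$ in \eqref{sig}, with $J\geq 1$ so large that $V_J>0$. Given $\cF_{s-J}$, the variable $(cY)_s$ is a sum of independent contributions, one for each individual alive at time $s-J$, whose laws depend only on the type. Its conditional variance is $\sum_{l\leq J}\psi_l\Sigma(M^{J-l}Z_{s-J})\psi_l^T$. On $\{W>0\}$, this is equivalent to $W\rho^sV_J$. The central limit theorem thus gives, for any $K>0$, a.s. on $\{W>0\}$,
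$$
\limsup_{s\to\infty}\Pr\big(|(cY)_s|\leq K\rho^{s/2}\,\big|\,\cF_{s-J}\big)\leq\frac K{\sqrt{WV_J}}.
$$
The indicators of these events, minus their conditional probabilities, are bounded martingale differences along each residue class modulo $J+k$. So the set $\{s:|(cY)_s|\leq K\rho^{s/2}\}$ has upper density at most $K/\sqrt{WV_J}$. Letting $J\to\infty$, its density is $0$. Hence $\liminf_t\cV_t(c)\geq K^2/W$ for every $K$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{mr}]
If the signatures differ at some filter $c$, then by Proposition \ref{lln} the tail event $\{\cV_t(c)\to\cV_\infty(c)\}$ separates the two laws. For the converse, recall that $H[X]=\lfloor HX\rfloor$. By Proposition \ref{gauss}-(ii), it suffices to show that the signature determines the null sets of the law of $HX$.

{\it Step 1.} A finite-dimensional space of sequences is the intersection of the kernels of the filters which vanish on it. By Lemma \ref{filt}, the signature thus determines $\cT$. Since $\rho^{-t}HM^tx\to(u\cdot x)Hv$, the space $\cT$ determines $\rho$ and $Hv$. The signature therefore determines the trend $\tau^*=(\rho^tHv)_t$ and the linear form
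$$
\ell(y)=\lim_{t\to\infty}\rho^{-t}\,\un\cdot y_t,
$$
defined on the sequences for which the limit exists. We have $\ell(\tau^*)=1$ and $\ell(HG)=0$ a.s. The trend $(HM^t\zeta)_t$ is mapped by $\ell$ to $w$, and its law is equivalent to the Lebesgue measure on $\cT_+=\{\tau\in\cT:\ell(\tau)>0\}$. So a set $D$ is null for $HX$ if and only if
\begin{equation}\label{null}
\E\Big[\int_{\cT_+}\un_D\big(\tau+\sqrt{\ell(\tau)}\,HG\big)\,d\tau\Big]=0.
\end{equation}

{\it Step 2.} Choose a linear projection $\Pi$ of $(\rr^r)^\nn$ onto $\cT$ which uses finitely many coordinates and depends only on $\cT$. Put $U=HG-\Pi(HG)$. Any finite linear combination of coordinates of $U$ has the form $(cHG)_0$, for a filter $c$ which vanishes on $\cT$ and depends only on $\Pi$ and on the combination. Its variance is $\cV_\infty(c)$ by Lemma \ref{filt}. Hence the signature determines the law of the centered Gaussian process $U$, and also that of $U^0=U-\ell(U)\tau^*$.

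{\it Step 3.} The difference $\tau^0=HG-U^0$ belongs to $\cT$ and satisfies $\ell(\tau^0)=0$. For each realization, the map $\tau\mapsto\tau+\sqrt{\ell(\tau)}\,\tau^0$ is a translation on each level set of $\ell$. It thus preserves $\ell$ and the Lebesgue measure on $\cT_+$. We may consequently replace $HG$ by $U^0$ in \eqref{null}, and this condition depends only on the signature.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mc}]
Consider two models with different values of $\vartheta$. For any two viable initial states, the estimators converge a.s. along a common subsequence, so the two conditioned laws of $Y$ are singular. Fix now the initial states. By the Markov property, the law of $(Y_{T+t})_{t\in\nn}$ under $\Pr^*_z$ is a countable mixture of the laws of $Y$ under $\Pr^*_{z'}$, with $z'$ viable. For each $T$, some $D_T\in\sigma(Y_t,\,t\geq T)$ therefore has probability $1$ in the first model and $0$ in the second. The tail event $\limsup_TD_T$ separates the models, and their signatures differ by Theorem \ref{mr}.
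\end{proof}

\subsection{A regression lemma}\label{sreg}
All our estimators regress on a vector with a stationary part and an explosive part. We normalize the two parts separately, as is usual for explosive autoregressions \cite{an,lw}. A vector $x$ is {\it cyclic} for a matrix $A$ if the vectors $A^jx$ span the space. If one vector is cyclic, then almost every vector is.

\begin{lem}\label{regr}
Let $(\bar\beta_s,\bar\e_s)$ be a centered stationary Gaussian sequence in $\rr^n\times\rr$ with geometrically decaying covariances. Suppose that $\beta_s-\bar\beta_s$, $\e_s-\bar\e_s$ and $\omega_s-1$ a.s. tend to $0$ geometrically. Let $A$ be a matrix whose eigenvalues have modulus greater than $1$, let $x$ be cyclic for $A$, and suppose that $D_s-A^sx$ is bounded in $L^2$. Fix $k\geq0$ and put $\phi_s=(t^{-1/2}\beta_s,A^{-t}D_s)$. The sums below run from a fixed index to $t$.

(i) In probability, $\sum_s\omega_s\phi_{s-k}\phi_s^T\to\diag(\Gamma_k,A^{-k}\Lambda)$, where $\Gamma_k=\E[\bar\beta_{s-k}\bar\beta_s^T]$ and where $\Lambda=\sum_{j\geq0}A^{-j}x(A^{-j}x)^T$ is positive definite.

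(ii) If $\E[\bar\beta_{s-k}\bar\e_s]=0$, then $\sum_s\omega_s\phi_{s-k}\e_s$ is tight, and its first block is $t^{-1/2}\sum_s\bar\beta_{s-k}\bar\e_s+o(1)$.
\end{lem}

\begin{proof}
In the sums which involve only $\beta$ and $\e$, replacing $\omega,\beta,\e$ by $1,\bar\beta,\bar\e$ causes an error which is a.s. bounded before normalization. The first diagonal block in (i) then converges by the ergodic theorem. In (ii), the variables $\bar\beta_{s-k}\bar\e_s$ are centered and have summable covariances by Wick's formula, so their sum has variance $O(t)$.

Next, $\|A^{-j}\|$ decays geometrically. Hence $\sum_{s\leq t}\|A^{-t}D_s\|_{L^2}$ is bounded and $\sum_{s\leq t}\|A^{-t}D_s-A^{s-t}x\|_{L^2}\to0$. The second fact gives the second diagonal block in (i), and $\Lambda$ is positive definite because $x$ is cyclic. Finally, $|\omega_s|$ is bounded by a finite random constant $K$, and $|\beta_s|+|\e_s|\leq K(1+|\bar\beta_s|+|\bar\e_s|)$. By the first fact and the Cauchy--Schwarz inequality, the second block in (ii) is tight, and so are the off-diagonal blocks in (i) multiplied by $\sqrt t$.
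\end{proof}

We will apply this lemma to $Z=[X]$, conditionally on $\zeta$. By Proposition \ref{gauss}-(i), an absolutely continuous change of the law of $(\zeta,\eta)$ gives $[X]$ the law of $Z$ under $\Pr^*_z$. Such a change preserves tightness and convergence in probability.

\begin{proof}[Proof of Corollary \ref{full}]
The pair $(M,Q)$ determines the signature. Conversely, for $c=(c_0,c_1)$ we have $\psi_0=c_1^T$ and $\psi_1=c_0^T+c_1^TM$. Thus $\cV_\infty(c)\geq c_1^TQc_1$, with equality if and only if $c_0=-M^Tc_1$. This proves (i).

For (ii), we use Lemma \ref{regr} with $k=0$ and $\omega_s=w\rho^s/(1+|Z_s|)$. We take for $\beta_s$, $D_s$ and $\e_s$ the vectors $\Pi_-Z_s$, $\Pi_+Z_s$ and one coordinate of $Z_{s+1}-MZ_s$, all divided by $\sqrt{w\rho^s}$. The matrix $A$ is the restriction of $M/\sqrt\rho$ to $E_+$. Its eigenvalues are simple, so $x=\zeta/\sqrt w$ is a.s. cyclic. The vector $\bar\beta_s=\rho^{-s/2}\Pi_-G_s$ is nondegenerate on $E_-$ and independent of $\eta_s$. The normal equations then show that each row of $\hat M_t-M$ is of order $t^{-1/2}$ on $E_-$ and of order $\|A^{-t}\|$ on $E_+$, in probability.
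\end{proof}

\section{Epidemic curves}\label{epi}

We assume $B$. Here $r=1$, and we identify a filter $c$ with the polynomial $\sum_jc_jx^j$, so that the shift is the multiplication by $x$. We write $\langle f\rangle$ for the mean of $f$ over the circle $|x|=\sqrt\rho$, on which $\bar x=\rho/x$. If $f$ is holomorphic on the closed disc $|x|\leq\sqrt\rho$, then $\langle x^jf\rangle=0$ for all $j\geq1$. We put $n=\deg a_-$ and $e=\deg a_+=m-n$.

\subsection{Computation of the signature}
We introduce the rational function
$$
F(x)=(1-p)\,a_+(x)a_+(\rho/x)+\frac{p\rho^mS(x)}{a_-(x)a_-(\rho/x)}.
$$
When $p=1$ and $e=1$, the integral below corresponds to the limiting variance found by Janson \cite{ja}.

\begin{lem}\label{spec}
We have $\cV_\infty(c)<\infty$ if and only if $a_+$ divides $c$. For all real polynomials $q$, we have $\cV_\infty(qa_+)=\langle|q|^2F\rangle$. For all real polynomials $q,q'$ and all $s,s'\in\nn$,
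\begin{equation}\label{cov}
\E\big[(qa_+HG)_s\,(q'a_+HG)_{s'}\big]=\big\langle x^s\bar x^{s'}q(x)q'(\bar x)F(x)\big\rangle.
\end{equation}
\end{lem}

\begin{proof}
Put $h(x)=H(x-M)^{-1}=\sum_{t\geq0}x^{-t-1}HM^t$. For large $|x|$, we have $\sum_l\psi_lx^{-l}=c(x)h(x)$. The mean number of descendants, infected on day $t$, of a person infected on day $0$ is the coefficient of $x^{-t}$ in $x^m/a(x)-1$. The entry of $h(x)$ for the type $(k,\epsilon)$ is thus
$$
x^{-k-1}\big(\epsilon-p+px^m/a(x)\big).
$$
Now $\cV_\infty(c)$ is finite if and only if the rational function $ch$ has no finite pole in $|x|\geq\sqrt\rho$, that is, if and only if $a_+$ divides $c$. Parseval's identity then gives $\cV_\infty(c)=\langle|c|^2hQ\bar h^T\rangle$.

Only the types $(0,\epsilon)$ have random offspring. Their total weight in $v$ is $1/p$, because $v(0,1)=1$. With independent Bernoulli$(p)$ variables $\epsilon_{ki}$, we find on the circle, away from the roots of $a$,
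\begin{align*}
hQ\bar h^T&=\frac1p\operatorname{Var}\Big(\sum_{k=1}^mx^{-k}\sum_{i\leq\xi_k}\Big(\epsilon_{ki}-p+\frac{px^m}{a(x)}\Big)\Big)\\
&=(1-p)\sum_{k=1}^m\mu_k\rho^{-k}+\frac{p\rho^mS(x)}{|a(x)|^2}=\frac{F(x)}{|a_+(x)|^2}.
\end{align*}
This gives the second claim. Since $F(\bar x)=F(x)$ on the circle, \eqref{cov} follows from Lemma \ref{filt} by polarization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr2}-(i)]
By Lemma \ref{spec}, the signature determines $a_+$, hence $\rho$. It also determines the Fourier coefficients of $F$ on the circle, hence the rational function $F$. The roots of $a_-$ are nonzero because $\mu_m>0$, and $a_-(\rho/x)$ does not vanish for $0<|x|<\sqrt\rho$. For a generic epidemic, the poles of $F$ in this punctured disc are thus exactly the roots of $a_-$, with their multiplicities. So the signature determines $a$, that is, $m$ and $\mu$. We conclude with Theorem \ref{mr}.
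\end{proof}

\begin{proof}[Proof of Remark \ref{ex}]
In the mixed Poisson case, the covariance matrix of $\xi$ is $\diag(\mu)+\kappa\mu\mu^T$. Both epidemics satisfy $B$, with $\rho=2$ and $a_+(x)=x-2$. For the first, $a_-(x)=x+1/2$ and
$$
S(x)=\frac{6x}5+\frac{27}5+\frac{12}{5x}=\frac{12}5\,a_-(x)a_-(2/x),
$$
so that $F=48/5$. For the second, $a_-=1$ and $F=2S=2+4\kappa=48/5$. By Lemma \ref{spec}, the signatures are equal.
\end{proof}

\subsection{Preliminaries on the estimators}\label{prel}
We assume here that $a$ has no root of modulus $\sqrt\rho$. As explained in Subsection \ref{sreg}, we take $Y=\lfloor HX\rfloor$ and condition on $\zeta$. For $s\geq m$, we set
$$
\beta_s=\frac{((a_+Y)_{s-m+i})_{0\leq i<n}}{\sqrt{w\rho^s}},\qquad
D_s=\frac{(Y_{s-m+i})_{0\leq i<e}}{\sqrt{w\rho^s}},\qquad
\e_s=\frac{(aY)_{s-m}}{\sqrt{w\rho^s}}.
$$
Note that $(aY)_{s-m}=Y_s-\mu\cdot\bY_s$. We define $\bar\beta_s$ and $\bar\e_s$ in the same way, with $HX$ in place of $Y$. By Lemma \ref{filt}, they are as required in Lemma \ref{regr}, and they do not depend on $\zeta$.

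Since $\Pi_0=0$, the sequence $\rho^{-s/2}HG_s$ is bounded in $L^2$. By Lemmas \ref{filt} and \ref{spec}, $\cT$ is the space of solutions of the recurrence $a_+\tau=0$. Let $A$ be the companion matrix of $a_+$, divided by $\sqrt\rho$. Then $D_s-A^sx$ is bounded in $L^2$, where $\sqrt w\,x$ is the image of the trend $(HM^t\zeta)_t$ by a linear bijection from $\cT$ to $\rr^e$. This trend has a density, and a companion matrix has a cyclic vector. So $x$ is a.s. cyclic, and Lemma \ref{regr} applies.

The polynomials $x^ia_+$ for $i<n$ and $x^i$ for $i<e$ form a basis of the polynomials of degree less than $m$. For each $t$, there is thus a linear bijection $\mu'-\mu\leftrightarrow h=(h_1,h_2)\in\rr^n\times\rr^e$ such that, identically in $Y$,
\begin{equation}\label{local}
(\mu'-\mu)\cdot\bY_s=\sqrt{w\rho^s}\;h\cdot\phi_s.
\end{equation}
It satisfies $|\mu'-\mu|\leq Ct^{-1/2}|h|$. Applying \eqref{local} to the constant sequence $1$, we also get
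\begin{equation}\label{localR}
\sum_k\mu'_k-R=t^{-1/2}a_+(1)\,\un\cdot h_1+h_2\cdot A^{-t}\un.
\end{equation}

\subsection{The moment estimator}
The system \eqref{iv} is a weighted form of the extended Yule--Walker equations of time series analysis.

\begin{proof}[Proof of Theorem \ref{mr2}-(ii)]
Let $\omega_s=w\rho^s/(1+|Y_s|)$, which tends to $1$ geometrically by Lemma \ref{reg}. By \eqref{local}, the system \eqref{iv} reads
$$
\Big(\sum_s\omega_s\phi_{s-m}\phi_s^T\Big)h=\sum_s\omega_s\phi_{s-m}\e_s.
$$
We have to show that $h$ is tight. By Lemma \ref{regr} with $k=m$, it suffices to check that $\E[\bar\beta_{s-m}\bar\e_s]=0$ and that $\Gamma_m$ is invertible. We consider
$$
\Theta(x)=x^ea_-(x)F(x)=(1-p)\,a(x)\,x^ea_+(\rho/x)+\frac{p\rho^m\,x^mS(x)}{x^na_-(\rho/x)}.
$$
Here $x^ea_+(\rho/x)$, $x^mS(x)$ and $x^na_-(\rho/x)$ are polynomials, and the last one has no zero in the closed disc. So $\Theta$ is holomorphic there. By genericity, it does not vanish at the roots of $a_-$.

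By \eqref{cov}, the coordinate $i$ of $\E[\bar\beta_{s-m}\bar\e_s]$ is a multiple of $\langle x^{m-i}a_-F\rangle=\langle x^{n-i}\Theta\rangle$. This vanishes because $i<n$.

Identify now a vector $q\in\rr^n$ with a polynomial of degree less than $n$. By \eqref{cov}, the coordinate $i$ of $\Gamma_mq$ is a nonzero multiple of $\langle x^{n-i}q\Theta/a_-\rangle$. If $\Gamma_mq=0$, then
$$
\oint_{|x|=\sqrt\rho}g(x)\,\frac{q(x)\Theta(x)}{a_-(x)}\,dx=0
$$
for every polynomial $g$ of degree less than $n$. By Euclidean division by $a_-$, this holds for every polynomial $g$. Hence $q\Theta/a_-$ has no pole in the disc. So $a_-$ divides $q$, and $q=0$.
\end{proof}

\subsection{The Poisson case}
We now have $p=1$ and $S=1$, so that $F=\rho^m/|a_-|^2$ on the circle. We put $\lambda_s=\mu\cdot\bY_s$. On survival, $\lambda_s>0$ for all $s\geq1$.

\begin{proof}[Proof of Theorem \ref{mr3}-(i)]
We use the notation of Subsection \ref{prel}.

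{\it Step 1.} By \eqref{cov}, the $\bar\e_s$ are i.i.d. with law $\cN(0,1)$. The matrix $\Gamma_0$ has entries $\langle x^i\bar x^{j}/|a_-|^2\rangle$ and is positive definite. For $s'\leq s$ and $i<n$, the coordinate $i$ of $\E[\bar\beta_{s'}\bar\e_s]$ is a multiple of
$$
\Big\langle\frac{x^{s-s'+n-i}}{x^na_-(\rho/x)}\Big\rangle=0.
$$
Thus $(\bar\beta_s\bar\e_s)$ is a stationary ergodic sequence of martingale differences, and $t^{-1/2}\sum_{s\leq t}\bar\beta_s\bar\e_s$ converges in law to $\cN(0,\Gamma_0)$. This convergence is mixing in the sense of R\'enyi \cite[Chapter 3]{hh}: it persists under any absolutely continuous change of probability. From now on we work under the probability of Subsection \ref{sreg}, for which $Y$ is the epidemic conditioned on survival.

{\it Step 2.} Let $h$ stay in a bounded set, and let $\mu'$ correspond to $h$ through \eqref{local}. The quantity $r_s=(\mu'-\mu)\cdot\bY_s/\lambda_s$ is bounded by $Ct^{-1/2}$, uniformly in $s$. Hence
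$$
L_t(\mu')-L_t(\mu)=\sum_{s=1}^t(Y_s-\lambda_s)r_s-\frac{1+O(t^{-1/2})}2\sum_{s=1}^tY_sr_s^2.
$$
The terms with $s<m$ are negligible. We apply Lemma \ref{regr} with $k=0$, with the weights $w\rho^s/\lambda_s$ in the first sum and $w\rho^sY_s/\lambda_s^2$ in the second. (These weights are set to $1$ where undefined, and they tend to $1$ geometrically.) We get, uniformly on bounded sets,
$$
L_t(\mu')-L_t(\mu)=h\cdot N_t-\tfrac12h^T\diag(\Gamma_0,\Lambda)h+o(1)
$$
in probability, where $N_t$ is tight and its first block converges in law to $\cN(0,\Gamma_0)$. Since $L_t$ is concave and $\diag(\Gamma_0,\Lambda)$ is positive definite, every maximizer satisfies $h=\diag(\Gamma_0,\Lambda)^{-1}N_t+o(1)$ in probability. By \eqref{localR}, $\sqrt t\,(\hat R_t-R)$ converges in law to $\cN(0,a_+(1)^2\,\un^T\Gamma_0^{-1}\un)$.

{\it Step 3.} We have $\un^T\Gamma_0^{-1}\un=K(1)$, where $K$ is the polynomial of degree less than $n$ such that $\langle q(x)K(\bar x)/|a_-|^2\rangle=q(1)$ for all $q$ of degree less than $n$. It is given by the Christoffel--Darboux formula
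$$
K(y)=\frac{a_-(\rho)\,(y/\rho)^n\,a_-(\rho/y)-a_-(1)\,a_-(y)}{1-y/\rho}.
$$
Indeed, the numerator vanishes at $y=\rho$, so this is a polynomial of degree less than $n$, and
$$
\Big\langle\frac{q(x)K(\bar x)}{|a_-(x)|^2}\Big\rangle=\frac1{2\pi i}\oint_{|x|=\sqrt\rho}\frac{q(x)}{x-1}\Big[\frac{a_-(\rho)}{x^na_-(\rho/x)}-\frac{a_-(1)}{a_-(x)}\Big]dx.
$$
The first term contributes $q(1)$, by its residue at $1$. The second contributes $0$, since it has no pole outside the disc and is $O(|x|^{-2})$ at infinity. Hence $K(1)=\frac\rho{\rho-1}(\rho^{-n}a_-(\rho)^2-a_-(1)^2)$. Since $a_+(1)a_-(1)=1-R$, we obtain the announced value of $\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr3}-(ii)]
Since $n\geq1$, the polynomial $a+t^{-1/2}a_+$ is monic of degree $m$. For $t$ large, it is the Euler--Lotka polynomial of a vector $\mu^t\geq\mu/2$, with reproduction number $R^t=R-t^{-1/2}a_+(1)$. We put $\e=|a_+(1)|/2$, which is positive because $1<\sqrt\rho$.

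Let $\lambda_s^t=\mu^t\cdot\bY_s=\lambda_s-t^{-1/2}(a_+Y)_{s-m}$, and let $\Phi_t$ be the density of $\Pr_\mu$ with respect to $\Pr_{\mu^t}$ on $\sigma(Y_1,\dots,Y_t)$. With the convention $0/0=0$, we set
$$
\chi_t=\sum_{s=1}^t\frac{(\lambda_s-\lambda_s^t)^2}{\lambda_s^t}\leq\frac2t\sum_{s=1}^t\frac{(a_+Y)_{s-m}^2}{\lambda_s}.
$$
Under the Poisson law with mean $b$, the likelihood ratio of the means $b$ and $b'$ has expectation $\exp((b-b')^2/b')$. Successive conditioning thus gives $\E_\mu[\Phi_te^{-\chi_t}]=1$. On $\{W>0\}$, the sequence $\chi_t$ is a.s. bounded, by Proposition \ref{lln} and because $\cV_\infty(a_+)<\infty$. With $s_0=\Pr_\mu(W>0)>0$, there is therefore $K$ such that $\Pr_\mu(W>0,\,\Phi_t>K)\leq s_0/2$ for all large $t$.

If $|\tilde R_t-R|<\e/\sqrt t$, then $|\tilde R_t-R^t|\geq\e/\sqrt t$. Consequently,
\begin{align*}
{\Pr}_\mu(W>0,\,Y_t>0)\leq{}&\frac{s_0}2+{\Pr}_\mu\big(Y_t>0,\ |\tilde R_t-R|\geq\e/\sqrt t\big)\\
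&+K\,{\Pr}_{\mu^t}\big(Y_t>0,\ |\tilde R_t-R^t|\geq\e/\sqrt t\big).
\end{align*}
The left side tends to $s_0$, so the lower limit in the statement is at least $s_0/(2+2K)$.
\end{proof}

\end{document}
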